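# Optimal recovery of the division rate from the stable size distribution, for every self-similar kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perthame and Zubelli recovered the division rate of the equal-mitosis equation from its stable size distribution $N$. Their error is $O(\sqrt\varepsilon)$ at noise level $\varepsilon$, in a norm weighted by the distribution. Later extensions to other kernels either weaken this norm near size zero or assume a spectral condition, which can fail for asymmetric mitosis. We prove the estimate in the original norm for every self-similar kernel, with no spectral condition. On Hölder classes of order $s$, we show that the minimax error is of exact order $\varepsilon^{s/(s+1)}$ for every binary self-similar kernel. We also determine the unweighted minimax error up to size zero. For equal mitosis, in $L^p(0,A)$, it is of exact order $\big(\sqrt L\,e^{-\sqrt{2L\log2}}\big)^{s+1/p}$, where $L=\log(1/\varepsilon)$.

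## 1. Introduction

Let $\mu$ be a finite positive measure on $(0,1)$, and put
$$Kf(x)=\int\theta^{-1}f(x/\theta)\,\mu(d\theta),\qquad m(z)=\int\theta^z\mu(d\theta)-1 .$$
For a growth rate $g$ and a division rate $B$, the stable size distribution solves
$$(gN)'+\lambda N=(K-I)(BN)\ \text{ on }\mathbb R_+,\qquad (gN)(0)=0,\quad N\ge0,\quad \int N=1. \tag{1}$$
Equal mitosis is the case $\mu=2\delta_{1/2}$. The inverse problem is to recover $B$ from a noisy measurement of $N$. Throughout, $\|\cdot\|$ is the norm of $L^2(\mathbb R_+,dx)$.

We use the Mellin transform $\tilde f(z)=\int_0^\infty x^zf(x)\,dx$. It satisfies
$$\widetilde{(K-I)f}=m\tilde f,\qquad \int_{\mathbb R}|\tilde f(\sigma+it)|^2dt=2\pi\|x^{\sigma+1/2}f\|^2 . \tag{2}$$

### 1.1 Previous results

**Equal mitosis.** For $g=1$, $N\in H^2$ and $\|N_\varepsilon-N\|\le\varepsilon$, Perthame and Zubelli [PZ, Theorem 5.1] obtained $\|(B_\varepsilon-B)N_\varepsilon\|=O(\sqrt\varepsilon)$. They proposed the extension to general $\mu$ for further research. A filtering method gives the same rate [DPZ]. For $N\in H^{s+1}$ the upper bound becomes $\varepsilon^{s/(s+1)}$; see [DHRR] and the survey [DH].

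**General kernels, weaker norm.** Doumic and Tine [DT] obtained the rate $\sqrt\varepsilon$ in $L^2(x^pN^2dx)$ for large $p$. They also cover kernels that are not self-similar. For the mitosis and uniform kernels their condition is $p>3$.

**Self-similar kernels, spectral condition.** Bourgeron, Doumic and Escobedo [BDE] reached smaller weights by dividing by $m$ on vertical lines on which $|m|$ is bounded below. Almeida Gomez and Zubelli [AZ] extended this approach to other convolution structures. They assume such a lower bound on a set containing the frequency support of the unknown.

(The exponent $2k/(2k+1)$ is stated in [AZ] when $(gN)'$ has $k+1$ derivatives in the Mellin sense. Its derivation uses a filter bound $(k/2\alpha)^k$, whereas the proof given there yields $(k/2\alpha)^{k/2}$. We therefore do not use that exponent as a benchmark.)

The spectral condition excludes simple models. Take asymmetric mitosis, $\mu=\delta_\theta+\delta_{1-\theta}$, with $1/4\le\theta<1/2$ and $\log\theta/\log(1-\theta)$ irrational; for example, $\theta=1/3$. For $-1/2\le\sigma\le1$,
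$$|\theta^\sigma-(1-\theta)^\sigma|\le1\le\theta^\sigma+(1-\theta)^\sigma .$$
Kronecker's theorem then gives $\inf_t|m(\sigma+it)|=0$. By (2), $K-I$ is not bounded below on $L^2(x^pdx)$ for any $0\le p\le3$.

To my knowledge, no minimax lower bound and no sharp unweighted estimate reaching $x=0$ has been proved for this problem, even for equal mitosis.

### 1.2 New results

The first theorem removes the spectral condition. For $s=1$ and $g=1$, it gives the Perthame–Zubelli rate in their norm and under their hypotheses, for every kernel. The regularization method is new.

**Theorem 1.** *Let $\mu$ be any finite positive measure on $(0,1)$, and let $s>0$. Suppose that (1) holds, that $N,gN\in H^{s+1}(\mathbb R_+)$, and that $U=BN$ is nonnegative, nonzero and in $L^1\cap L^\infty$. Put $E=\|gN\|_{H^{s+1}}+\|\lambda N\|_{H^{s+1}}+\|U\|_{L^1}$. Suppose the data satisfy*
$$\|N_\varepsilon-N\|+\|gN_\varepsilon-gN\|+\|\lambda_\varepsilon N_\varepsilon-\lambda N\|\le\varepsilon .$$
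*Then for $0<h\le1$ the explicit estimator (7) satisfies*
$$\|U_{\varepsilon,h}-BN\|\le C(\mu,s)\,\big(Eh^s+\varepsilon/h\big).$$
*If also $0\le B\le B_M$, let $B_{\varepsilon,h}$ be $U_{\varepsilon,h}/N_\varepsilon$ truncated to $[0,B_M]$, and $0$ where $N_\varepsilon=0$. Then*
$$\|(B_{\varepsilon,h}-B)N_\varepsilon\|\le C(\mu,s)\,\big(Eh^s+\varepsilon/h\big)+B_M\varepsilon .$$
*For $h=\varepsilon^{1/(s+1)}$, both errors are $O(\varepsilon^{s/(s+1)})$.*

The next two theorems assume smoothness only of the unknown $B$. Here we take, as in [PZ], constant growth and binary, mass-conserving division:
$$g=1,\qquad \mu((0,1))=2,\qquad \int\theta\,\mu(d\theta)=1. \tag{3}$$
For $s>0$, let $\nu$ be the largest integer strictly below $s$, and set $\|f\|_{C^s}=\sum_{j\le\nu}\|f^{(j)}\|_\infty+[f^{(\nu)}]_{s-\nu}$, where the last term is the Hölder seminorm. Thus $C^1$ means bounded and Lipschitz. We let $C^0$ mean $L^\infty$. Fix $0<B_m<B_M\le M$, and define
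$$\mathcal B=\{B:\ B_m\le B\le B_M,\ \|B\|_{C^s[0,\infty)}\le M\}.$$

Each $B\in\mathcal B$ determines a unique solution $(\lambda_B,N_B)$ of (1), and $x^jN_B\in W^{1,1}(\mathbb R_+)$ for all $j\ge0$. This is [DG, Theorem 1], whose hypotheses hold here with $\tau=1$ and $\gamma=0$. For $A>0$ and $1\le p\le\infty$, define the minimax errors
$$\mathcal R(\varepsilon)=\inf_{\hat B}\sup_{B,Y}\|(\hat B(Y)-B)N_B\|,\qquad 
\mathcal R_{p,A}(\varepsilon)=\inf_{\hat B}\sup_{B,Y}\|\hat B(Y)-B\|_{L^p(0,A)} .$$
The infima run over all maps $\hat B$. The suprema run over $B\in\mathcal B$ and $\|Y-N_B\|\le\varepsilon$.

**Theorem 2.** *For every $\mu$ satisfying (3) and every $s>0$,*
$$\|(B_1-B_2)N_{B_1}\|\le C\,\|N_{B_1}-N_{B_2}\|^{s/(s+1)}\qquad(B_1,B_2\in\mathcal B), \tag{4}$$
*and $\mathcal R(\varepsilon)\asymp\varepsilon^{s/(s+1)}$ as $\varepsilon\to0$.*

**Theorem 3.** *Assume (3). Let $\theta_0\in(0,1)$, $q=\log(1/\theta_0)$, $L=\log(1/\varepsilon)$, and*
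$$r_\varepsilon=\sqrt L\;e^{-\sqrt{2qL}} .$$
*The following hold for small $\varepsilon$.*

*(i) If $\mu((0,\theta_0])>0$, then $\mathcal R_{p,A}(\varepsilon)\le Cr_\varepsilon^{s+1/p}$.*

*(ii) If $\mu((0,\theta_0))=0$, then $\mathcal R_{p,A}(\varepsilon)\ge c\,r_\varepsilon^{s+1/p}$.*

*In particular, $\mathcal R_{p,A}(\varepsilon)\asymp r_\varepsilon^{s+1/p}$ for $\mu=\delta_{\theta_0}+\delta_{1-\theta_0}$ with $\theta_0\le1/2$.*

In Theorems 2 and 3, the upper bounds use no measurement of $\lambda$, and the lower bounds hold even if $\lambda_B$ is known exactly. Since (3) forces $\mu((0,1/2])>0$, equal mitosis has the slowest unweighted rate of all these kernels.

## 2. Dividing by a symbol that may vanish

Instead of dividing by $m$ at a point, we average over nearby circles and give less weight to those on which $m$ is small. The idea comes from the proof of the Malgrange–Ehrenpreis theorem; see [H, §7.3].

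Suppose that $\int\theta^{\sigma_0}\mu(d\theta)<\infty$, $\eta>0$ and $\sigma-\eta>\sigma_0$. For $\operatorname{Re}z=\sigma$ and $|\zeta|<\eta$, put
$$\omega_z(r)=\min_{|w-z|=r}|m(w)|,\qquad \alpha(z)=\int_{|\zeta|<\eta}\omega_z(|\zeta|)\,d^2\zeta,\qquad Q(z,\zeta)=\frac{\omega_z(|\zeta|)}{\alpha(z)\,m(z+\zeta)} .$$
We set $Q=0$ where $m(z+\zeta)=0$.

**Lemma 4.** *The function $Q$ is bounded. If $V$ is holomorphic near the closed disc $|w-z|\le\eta$, then*
$$V(z)=\int_{|\zeta|<\eta}Q(z,\zeta)\,(mV)(z+\zeta)\,d^2\zeta . \tag{5}$$

*Proof.* We first show that $\inf\alpha>0$. Suppose instead that $\alpha(\sigma+it_n)\to0$. The functions $m(\cdot+it_n)$ are holomorphic and uniformly bounded on $\operatorname{Re}w>\sigma_0$. By Montel's theorem, a subsequence converges locally uniformly to some $m_*$. For large real $w$,
$$|m_*(w)+1|\le\int\theta^w\mu(d\theta)<1,$$
so $m_*\not\equiv0$. Hence $\min_{|w-\sigma|=r}|m_*(w)|>0$ for all but finitely many $r\le\eta$. By uniform convergence on the disc, $\alpha(\sigma+it_n)$ has a positive limit along the subsequence. This is a contradiction.

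It follows that $|Q|\le1/\inf\alpha$. Formula (5) is the mean value property, because $Q(z,\zeta)m(z+\zeta)$ is a radial probability density in $\zeta$. ∎

## 3. Proof of Theorem 1

**Step 1: the kernel automatically has a negative moment.** Put $\tau=\min(s,1/4)$. We have $H^{1+\tau}\subset C^{1/2+\tau}$ and $(gN)(0)=0$. So integrating (1) gives $\int_0^xKU=O(x^{1/2+\tau})$ as $x\to0$. Choose $R$ with $\int_0^RU>0$. Then
$$\int_0^xKU=\int\mu(d\theta)\int_0^{x/\theta}U\ \ge\ \mu((0,x/R])\int_0^RU .$$
Thus $\mu((0,t])=O(t^{1/2+\tau})$, and $\int\theta^{\sigma_0}\mu(d\theta)<\infty$ for every $\sigma_0>-1/2-\tau$. Lemma 4 therefore applies with
$$\sigma=-\tfrac12,\qquad \eta=\min\Big(\frac\tau2,\frac1{2s+3}\Big).$$
From now on in this section, constants depend only on $\mu$ and $s$.

**Step 2: a left inverse of $K-I$.** Let $\mathcal C$ and $\mathcal S$ be the unitary cosine and sine transforms on $L^2(\mathbb R_+)$. Define
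$$\|f\|_h=\big\|\big((h\xi)^\eta+(h\xi)^{-\eta}\big)\mathcal Cf\big\|,\qquad \mathcal Tf(z)=\int_0^\infty\xi^{-z-1}\mathcal Cf(\xi)\,d\xi .$$
On the line $\operatorname{Re}z=-1/2$, the map $(2\pi)^{-1/2}\mathcal T$ is unitary onto $L^2(dt)$. On this line we have the classical identity [T, Ch. VIII]
$$\mathcal Tf=\gamma\tilde f,\qquad \gamma(z)=\sqrt{2/\pi}\,\Gamma(-z)\cos(\pi z/2).$$
If $\|f\|_h<\infty$, then by Cauchy–Schwarz the integral $\mathcal Tf$ converges absolutely and is holomorphic in the strip $|\operatorname{Re}z+1/2|<\eta$. Also, even reflection is bounded on $L^2$ and on $H^1$, so interpolation gives
$$\|\xi^\eta\mathcal Cf\|\le C\|f\|_{H^\eta(\mathbb R_+)} . \tag{6}$$

Define $\mathcal L_hf$ by
$$\mathcal T(\mathcal L_hf)(z)=\int_{|\zeta|<\eta}Q(z,\zeta)\,h^{-\zeta}\,\mathcal Tf(z+\zeta)\,d^2\zeta,\qquad z=-\tfrac12+it .$$
By (2), the $L^2(dt)$ norm of $h^{-\zeta}\mathcal Tf(z+\zeta)$ equals $\sqrt{2\pi}\,\|(h\xi)^{-\operatorname{Re}\zeta}\mathcal Cf\|$. Since $Q$ is bounded, Minkowski's inequality gives
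$$\|\mathcal L_hf\|\le C\|f\|_h ,$$
with $C$ independent of $h$.

Let $G=(gN)'+\lambda N=(K-I)U$. We claim that $\mathcal L_hG=U$. We have $G\in H^s$ and $\|G\|_{L^1}\le CE$. So $\mathcal CG$ is bounded, and (6) gives $\|G\|_h<\infty$.

Since $U\in L^1\cap L^\infty$, the function $\tilde U$ is holomorphic for $-1<\operatorname{Re}z<0$. By Step 1 and Fubini, $\tilde G=m\tilde U$ for $-1/2-\tau<\operatorname{Re}z<0$. The holomorphic functions $\mathcal TG$ and $m\gamma\tilde U$ agree on the line $\operatorname{Re}z=-1/2$, and hence throughout the strip. Applying (5) to $V(w)=h^{z-w}\gamma(w)\tilde U(w)$ gives $\mathcal T(\mathcal L_hG)=\gamma\tilde U=\mathcal TU$. This proves the claim.

**Step 3: the estimator.** Fix an extension operator from $\mathbb R_+$ to $\mathbb R$ that is bounded on both $L^2$ and $H^{s+1}$. Let $S_h$ extend a function, remove its Fourier frequencies $|\xi|>1/h$, and restrict the result to $\mathbb R_+$. Let $\Pi_h$ remove the cosine frequencies below $\xi_0=h^{2s+2}$. Define
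$$U_{\varepsilon,h}=\operatorname{Re}\,\mathcal L_h\Pi_h\big[(S_h(gN_\varepsilon))'+S_h(\lambda_\varepsilon N_\varepsilon)\big]. \tag{7}$$

Put $e_1=S_h(gN_\varepsilon)-gN$, $e_2=S_h(\lambda_\varepsilon N_\varepsilon)-\lambda N$ and $\Delta=\varepsilon+Eh^{s+1}$. Plancherel's theorem gives $\|e_i\|_{H^t}\le Ch^{-t}\Delta$ for $0\le t\le s+1$. By Step 2,
$$\|U_{\varepsilon,h}-U\|\le C\big(\|(I-\Pi_h)G\|_h+\|\Pi_he_2\|_h+\|e_1'\|_h\big).$$

Our choice of $\eta$ gives $(h\xi_0)^{-\eta}\le1/h$. Therefore
$$\|(I-\Pi_h)G\|_h\le CE(h\xi_0)^{-\eta}\xi_0^{1/2}\le CEh^s,$$
$$\|\Pi_he_2\|_h\le h^{-1}\|e_2\|+Ch^\eta\|e_2\|_{H^\eta}\le C\Delta/h .$$

For $e_1'$, the frequencies $\xi\ge1/h$ contribute at most $Ch^\eta\|e_1\|_{H^{1+\eta}}\le C\Delta/h$, by (6). For $\xi\le1/h$ we use
$$\mathcal C(e_1')=-\sqrt{2/\pi}\,e_1(0)+\xi\,\mathcal Se_1,\qquad |e_1(0)|^2\le2\|e_1\|\|e_1'\|\le C\Delta^2/h .$$
These frequencies contribute at most $Ch^{-1/2}|e_1(0)|+Ch^{-1}\|e_1\|\le C\Delta/h$. This proves the bound for $U_{\varepsilon,h}$.

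The bound for $B_{\varepsilon,h}$ follows from the pointwise inequality
$$|B_{\varepsilon,h}-B|\,|N_\varepsilon|\le|U_{\varepsilon,h}-BN|+B_M|N-N_\varepsilon| .\qquad∎$$

## 4. Uniform bounds on the profiles

We assume (3) from now on. The constants $c,C>0$ may depend on $\mu,s,B_m,B_M,M$, and in Section 7 also on $\theta_0,A,p$. Put $a=B_m/2$ and $X=2/B_m$.

**Lemma 5.** *For $B\in\mathcal B$, the solution $(\lambda,N)$ of (1) satisfies:*

*(a) $\lambda=\int BN\in[B_m,B_M]$, $\ \int xN=1/\lambda$, and $\|N\|_\infty\le\|N'\|_{L^1}\le4B_M$.*

*(b) $N(y)\ge e^{-2B_M(y-x)}N(x)$ for $y\ge x$, and $N\ge c$ on $[X,X+1]$.*

*(c) $N(x)\le Ce^{-ax}$ for $x\ge0$.*

*(d) $\|N\|_{C^{s+1}[x,\infty)}\le Ce^{-ax}$ for $x\ge1$. If $\int\theta^{-1-s}\mu(d\theta)<\infty$, this holds for all $x\ge0$.*

*Proof.* (a) Integrate (1) against $1$ and against $x$. For the last bound, use $\|K(BN)\|_{L^1}=2\lambda$.

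(b) The first claim follows from $N'\ge-2B_MN$. Markov's inequality gives $\int_0^XN\ge1/2$. Together with the first claim, this gives the second.

(c) Let $M_j=\int x^jN$. For $j\ge1$,
$$\lambda M_j-jM_{j-1}=m(j)\int x^jBN\le0 .$$
Hence $M_j\le j!/\lambda^j$, and so $\int e^{ax}N\le2$. By (b), $N(x)\le e^{2B_M}\int_x^{x+1}N\le Ce^{-ax}$.

(d) Suppose that $\|N\|_{C^t[x,\infty)}\le Ce^{-ax}$ for all $x\ge1$, for some $t\in[0,s]$. By (c), this holds for $t=0$. Then $BN$ satisfies the same bound, and for $x\ge1$,
$$\|K(BN)\|_{C^t[x,\infty)}\le C\int\theta^{-1-t}e^{-ax/\theta}\mu(d\theta)\le Ce^{-ax}.$$
The last step holds because $\theta^{-1-t}e^{-a(1/\theta-1)}$ is bounded on $(0,1)$. Equation (1) now gives the bound for $N$ in $C^{t+1}$. Replace $t$ by $\min(t+1,s)$ and repeat. Under the extra moment condition, the same argument works for all $x\ge0$. ∎

## 5. The upper bound in Theorem 2

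Let $B_1,B_2\in\mathcal B$, with solutions $(\lambda_i,N_i)$. Put $b=B_1-B_2$ and $d=N_1-N_2$. Assume that $\|d\|\le\varepsilon$, where $0<\varepsilon\le1$. Set
$$h=\varepsilon^{1/(s+1)},\qquad \rho=h^s=\varepsilon/h,\qquad \eta=\min\Big(\frac12,\frac1{8s}\Big),\qquad a_1=\frac a{2s+2}.$$

The profiles $N_i$ may be rough at $0$, so Theorem 1 does not apply. We first bound $bN_1$ against test functions, and then use the smoothness of $b$.

**Lemma 6.** *Let $0<\ell\le y\le1$ and $R\ge1$. Let $\psi$ be smooth, with compact support in $[y,\infty)$ and $\|\psi\|+\ell\|\psi'\|\le1$. Then*
$$\Big|\int\psi\,bN_1\Big|\le C\,\Theta,\qquad \Theta=y^{-\eta}\Big(\frac{R^2\varepsilon}\ell+\frac{e^{-a_1R}\rho}y\Big).$$

*Proof.* On a unit interval $I$,
$$\|d\|_{H^1(I)}\le C\|d\|_{L^2(I)}^{s/(s+1)}\|d\|_{C^{s+1}(I)}^{1/(s+1)} .$$
Indeed, approximating $d$ by Taylor polynomials on $n$ equal subintervals bounds the left side by $C(n\|d\|_{L^2(I)}+n^{-s}\|d\|_{C^{s+1}(I)})$, and we optimize over $n$. Summing over unit intervals and using Lemma 5(d), we get
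$$\big\|(1+x)^2(|d|+|d'|)\big\|_{L^2(R,\infty)}\le Ce^{-a_1R}\rho .$$
Moreover, Lemma 5(a) gives $|\lambda_1-\lambda_2|=\lambda_1\lambda_2\,|\int xd|\le C\|(1+x)^2d\|$.

Let $\chi$ equal $1$ on $[0,R]$, vanish on $[R+1,\infty)$, and be affine in between. Put $u=B_1N_1-B_2N_2$. Then $(K-I)u=f'+v$, where
$$f=\chi d,\qquad v=((1-\chi)d)'+\lambda_1d+(\lambda_1-\lambda_2)N_2 .$$
The preceding bounds give
$$\|(1+x)^2f\|\le CR^2\varepsilon,\qquad \|(1+x)^2v\|\le C(R^2\varepsilon+e^{-a_1R}\rho). \tag{8}$$

For $\operatorname{Re}w>0$ we have $m(w)\tilde u(w)=-w\tilde f(w-1)+\tilde v(w)$. Apply Lemma 4 with $\sigma_0=0$ and $\sigma=1/2+\eta$. On the line $z=1/2+\eta+it$ it gives $|\tilde u(z)|\le C(|z|F_1(z)+F_2(z))$, where
$$F_1(z)=\int_{|\zeta|<\eta}|\tilde f(z+\zeta-1)|\,d^2\zeta,\qquad F_2(z)=\int_{|\zeta|<\eta}|\tilde v(z+\zeta)|\,d^2\zeta .$$
By (2) and Minkowski's inequality,
$$\|F_1\|_{L^2(dt)}\le C\sup_{0\le\tau\le2\eta}\|x^\tau f\|,\qquad \|F_2\|_{L^2(dt)}\le C\sup_{0\le\tau\le2\eta}\|x^{1+\tau}v\| .$$

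Parseval's formula reads $\int\psi u=\frac1{2\pi}\int\tilde u(z)\tilde\psi(-z-1)\,dt$. Also $z\tilde\psi(-z-1)=\widetilde{\psi'}(-z)$. By Cauchy–Schwarz and (2),
$$\Big|\int\psi u\Big|\le C\|x^{-\eta}\psi'\|\,\|(1+x)^2f\|+C\|x^{-1-\eta}\psi\|\,\|(1+x)^2v\| .$$
By (8) and $1/y\le1/\ell$, this is at most $C\Theta$. Finally, $bN_1=u-B_2d$ and $|\int\psi B_2d|\le B_M\varepsilon\le B_M\Theta$. ∎

**Lemma 7.** *Let $\Omega=[x_0,x_0+\Lambda]\subset[0,\infty)$, $0<\ell\le\min(\Lambda,1)$, $y=\min(1,x_0+\ell)$ and $R\ge1$. Then, with $\Theta$ as in Lemma 6,*
$$\|bN_1\|_{L^2(\Omega)}\le C(T+\Theta),\qquad T=\ell^s\Lambda^{1/2}e^{-ax_0}.$$

*Proof.* Let $I_j=[x_0+j\ell,x_0+(j+1)\ell]$. All sums below run over $0\le j<\lceil\Lambda/\ell\rceil$. Let $P_j$ be the Taylor polynomial of $b$ of degree $\nu$ at $x_0+j\ell$. Then $|b-P_j|\le C\ell^s$ on $I_j\cup I_{j+1}$. Put
$$n_j=\inf_{I_{j+1}}N_1,\qquad Z^2=\sum n_j^2\|P_j\|_{L^2(I_{j+1})}^2 .$$
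By Lemma 5(b), $\sup_{I_j}N_1\le Cn_j$. All norms on polynomials of degree at most $\nu$ are equivalent, so $\|P_j\|_{L^2(I_j)}\le C\|P_j\|_{L^2(I_{j+1})}$. With Lemma 5(c), this gives
$$\|bN_1\|_{L^2(\Omega)}\le C(Z+T).$$

Fix a nonzero, nonnegative function in $C_c^\infty(0,1)$, and let $\chi_j$ be its copy rescaled to $I_{j+1}$. Set $\psi=\sum n_j\chi_jP_j$. Equivalence of norms gives $\|\psi\|+\ell\|\psi'\|\le CZ$, and
$$\int\psi\,bN_1=\sum n_j\int\chi_jP_j^2N_1+\sum n_j\int\chi_jP_j(b-P_j)N_1\ \ge\ cZ^2-CZT .$$
By Lemma 6, the left side is at most $CZ\Theta$. Hence $Z\le C(T+\Theta)$. ∎

*Proof of (4).* Let $n_0\ge0$ be the largest integer with $h2^{(1+2\eta)n_0}\le1$. For integers $|n|\le n_0$, set
$$\ell_n=h2^{2\eta|n|}\le2^{-|n|},\qquad R_n=1+|n|\,\frac{\log4}{a_1}.$$
Apply Lemma 7 to $\Omega=[2^n,2^{n+1}]$ with these parameters. We have $y\ge2^{-|n|}$, $2\eta s\le1/4$ and $\eta\le1/2$. Therefore
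$$\|bN_1\|_{L^2(\Omega)}\le C\rho\,\big(2^{-|n|/4}+(1+|n|)^22^{-\eta|n|}+2^{-|n|/2}\big). \tag{9}$$
The right side, summed over all $n\in\mathbb Z$, is at most $C\rho$.

On $\Omega=[0,2^{-n_0}]$, use $\ell_{n_0}$ and $R_{n_0}$. The maximality of $n_0$ gives $y=\ell_{n_0}\ge2^{-n_0}/4$. So (9) holds here too, with $|n|=n_0$.

Finally, $2^{n_0+1}\ge h^{-1/2}$. By Lemma 5(c), the region $x\ge2^{n_0+1}$ contributes at most $Ce^{-ah^{-1/2}}\le C\rho$.

Thus $\|bN_1\|\le C\rho$, which proves (4) when $\|d\|\le1$. When $\|d\|>1$, (4) holds because its left side is bounded on $\mathcal B$. ∎

Given data $Y$, let $\hat B(Y)$ be any element of $\mathcal B$ whose profile lies within $\varepsilon$ of $Y$. That profile is within $2\varepsilon$ of the true one. So (4) gives $\mathcal R(\varepsilon)\le C\varepsilon^{s/(s+1)}$.

## 6. The lower bound in Theorem 2

Let $B_*=(B_m+B_M)/2$, viewed as a constant division rate, and let $N_*$ be its profile. Its eigenvalue is $B_*$. Put $\delta=(B_M-B_m)/4$.

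The next lemma constructs a competitor with a nearby profile and exactly the same eigenvalue. Passing to antiderivatives when the rate is constant is an idea from [PR, LP].

**Lemma 8.** *Let $b_0$ be supported in $[0,X+1]$, with $\|b_0\|_{C^s}\le\delta$. Suppose that*
$$\Big|\int_x^\infty b_0N_B\Big|\le\kappa\le\delta\qquad\text{for all }x\ge0,\ B\in\mathcal B .$$
*Then there is a constant $t\in[-\kappa,\kappa]$ such that $\bar B=B_*+b_0+t$ lies in $\mathcal B$ and satisfies*
$$\lambda_{\bar B}=B_*,\qquad \|N_{\bar B}-N_*\|\le C\kappa .$$

*Proof.* For $|t|\le\kappa$, the rate $B_*+b_0+t$ lies in $\mathcal B$. Write $(\lambda_t,N_t)$ for its solution. By Lemma 5(a) and (c), these pairs form a relatively compact subset of $\mathbb R\times L^1$. Limits of solutions solve (1), so uniqueness implies that $t\mapsto\lambda_t$ is continuous. Since
$$\lambda_t=B_*+t+\int b_0N_t,$$
we have $\lambda_{-\kappa}\le B_*\le\lambda_\kappa$. Choose $t$ with $\lambda_t=B_*$.

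Put $d=N_t-N_*$ and $b=b_0+t$. Then
$$d'+2B_*d=B_*Kd+(K-I)(bN_t).$$
Define $D(x)=\int_x^\infty d$, $W(x)=\int_x^\infty bN_t$ and $K_0f(x)=\int f(x/\theta)\,\mu(d\theta)$. Integrating over $(x,\infty)$ gives
$$D'+2B_*D=B_*K_0D+(K_0-I)W,\qquad D(0)=D(\infty)=0 . \tag{10}$$
By (3) and Cauchy–Schwarz, the $L^2$ operator norm of $K_0$ is at most $\int\theta^{1/2}\mu(d\theta)\le\sqrt2$. Multiplying (10) by $D$ and integrating yields
$$(2-\sqrt2)B_*\|D\|\le(1+\sqrt2)\|W\| .$$
Then (10) gives $\|d\|=\|D'\|\le C\|W\|$. Finally, $|W|\le\kappa\mathbf 1_{[0,X+1]}+C\kappa e^{-ax}$, so $\|W\|\le C\kappa$. ∎

Fix a nonzero $\chi\in C_c^\infty(X,X+1)$. Put $h=\varepsilon^{1/(s+1)}$ and
$$\beta(x)=c_0h^{s+1}\chi(x)\sin(x/h),\qquad b_0=\beta' .$$
Then $\|b_0\|_{C^s}\le Cc_0$. Integration by parts and Lemma 5(a) give
$$\Big|\int_x^\infty b_0N_B\Big|\le8B_M\|\beta\|_\infty\le Cc_0\varepsilon .$$
For a small fixed $c_0$, Lemma 8 provides $\bar B\in\mathcal B$ with $\lambda_{\bar B}=B_*$ and $\|N_{\bar B}-N_*\|\le\varepsilon$. For small $h$,
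$$\|\bar B-B_*\|_{L^2(X,X+1)}\ge\|\beta'\|-|t|\ge c\,h^s .$$

The data $Y=N_*$ and $\lambda=B_*$ are compatible with both rates. Both profiles are at least $c$ on $[X,X+1]$. By the triangle inequality, any estimator has error at least $ch^s$ for one of the two rates. This completes the proof of Theorem 2. ∎

**Remark.** Suppose that $s$ is an integer and $\int\theta^{-1-s}\mu(d\theta)<\infty$. By Lemma 5(d), the two profiles above are bounded in $H^{s+1}$, and (1) gives $N(0)=N'(0)=0$ for both. So the exponent in Theorem 1 is optimal in these cases. In particular, no method improves on the rate $\sqrt\varepsilon$ uniformly under the hypotheses of [PZ].

## 7. Proof of Theorem 3

Put $x_n=(n+X)e^{-qn}$. The first step is to find the size of $N$ at these points.

**Lemma 9.** *The following hold uniformly in $B\in\mathcal B$ and $n\ge1$.*

*(i) If $\mu((0,\theta_0])>0$, then $N_B(x_n)\ge e^{-qn^2/2-Cn}$.*

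*(ii) If $\mu((0,\theta_0))=0$, then $\sup_{[0,x_n]}N_B\le e^{-qn^2/2+Cn}$.*

*Proof.* Duhamel's formula gives
$$N(x)=\int_0^xe^{-\int_y^x(\lambda+B)}K(BN)(y)\,dy .$$

(i) It follows that
$$N(x)\ge B_me^{-2B_Mx}\,\mu((0,\theta_0])\int_0^{e^qx}N .$$
The sequence $x_n$ is bounded, and $e^qx_n=x_{n-1}+e^{-q(n-1)}$. Integrating only over $[x_{n-1},e^qx_n]$ and using Lemma 5(b), we get
$$N(x_n)\ge c\,e^{-q(n-1)}N(x_{n-1}).$$
Iterate this, starting from $N(x_0)=N(X)\ge c$.

(ii) In this case $N(x)\le2B_M\int_0^{e^qx}N$. By induction on $n$,
$$N(x)\le\|N\|_\infty\frac{(2B_Mx)^n}{n!}\,e^{qn(n+1)/2}.$$
Take $x\le x_n$ and use $(n+X)^n/n!\le e^{n+X}$. ∎

Let $n_\varepsilon=\sqrt{2L/q}$, so that $\varepsilon=e^{-qn_\varepsilon^2/2}$. Whenever $n=n_\varepsilon+O(1)$, we have $x_n\asymp r_\varepsilon$.

### Upper bound

We use the notation of Section 5, with $\|N_1-N_2\|\le\varepsilon$. Let $k$ be a fixed positive integer, chosen below. Set
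$$n=\lfloor n_\varepsilon\rfloor-k,\qquad r=x_n,\qquad \ell=r^{(s+1)/\min(s,1)} .$$
Take $\varepsilon$ so small that $n\ge k+1$ and $2r\le\min(A,1)$. Then $e^{-Cn}\le\ell\le r$, $L\le2qn^2$ and $\varepsilon\le e^{-qn^2/2-qkn}$. By Lemma 9(i),
$$\frac{\ell^{-2}L^2\varepsilon}{N_1(r)}\le e^{(C_1-qk)n},$$
where $C_1$ does not depend on $k$. Choose $k$ with $qk\ge C_1+q(s+1)$. Since $r\ge e^{-qn}$, the last expression is at most $r^{s+1}$.

Let $x\in[r,A]$. Take a nonnegative bump $\psi$ supported in $[x,x+\ell]$, with $\|\psi\|+\ell\|\psi'\|=1$ and $\int\psi\ge c\ell^{1/2}$. Lemma 5(b) gives $\int\psi N_1\ge c\ell^{1/2}N_1(r)$. Lemma 6, with $y=\ell$ and $R=1+L/a_1$, gives $|\int\psi\,bN_1|\le C\ell^{-3/2}L^2\varepsilon$. The oscillation of $b$ on $[x,x+\ell]$ is at most $C\ell^{\min(s,1)}=Cr^{s+1}$. Therefore
$$|b(x)|\le Cr^{s+1}+\frac{|\int\psi\,bN_1|}{\int\psi N_1}\le Cr^{s+1}\qquad(r\le x\le A).$$

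Next let $P$ be the Taylor polynomial of $b$ of degree $\nu$ at $0$. Then $|b-P|\le Cr^s$ on $[0,2r]$, so $|P|\le Cr^s$ on $[r,2r]$. By equivalence of norms on polynomials, $|P|\le Cr^s$ on $[0,r]$. Hence $|b|\le Cr^s$ on $[0,r]$, and
$$\|b\|_{L^p(0,A)}\le C(r^{s+1/p}+r^{s+1})\le Cr_\varepsilon^{s+1/p}.$$
Since $r_{2\varepsilon}\asymp r_\varepsilon$, the estimator at the end of Section 5 proves (i).

### Lower bound

Set $n=\lceil n_\varepsilon\rceil+k$ and $r=x_n$. Then $n^2\ge n_\varepsilon^2+kn$. For a large fixed $k$, Lemma 9(ii) therefore gives $N_B\le\varepsilon$ on $[0,r]$, for every $B\in\mathcal B$.

Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$. Put $b_0(x)=c_0r^s\chi(x/r)$, where $c_0$ is fixed so that $\|b_0\|_{C^s}\le\delta$ whenever $r\le1$. For small $\varepsilon$, Lemma 8 applies with $\kappa=c_0r^{s+1}\varepsilon$. It provides $\bar B\in\mathcal B$ with
$$\lambda_{\bar B}=B_*,\qquad \|N_{\bar B}-N_*\|\le C\kappa\le\varepsilon,$$
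and
$$\|\bar B-B_*\|_{L^p(0,r)}\ge\|b_0\|_{L^p}-\kappa r^{1/p}\ge c\,r^{s+1/p}.$$
The data $Y=N_*$ and $\lambda=B_*$ are again compatible with both rates. Since $r\asymp r_\varepsilon$, the triangle inequality proves (ii). ∎
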